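\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fd}{\mathfrak{d}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Twisted recurrence via rational walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

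\begin{abstract}
A twisted recurrence theorem says that the difference set of a dense subset of $\bZ^d$ meets all sufficiently divisible level sets of a given function. Outside the range of the circle method, such theorems have been proved by moving along the level sets with a group or with polynomials. We prove them for curves on which no such motion exists. Let $f$ be a tuple of rational functions over a number field containing its poles. We establish an analogue of Weyl's equidistribution theorem for the values of $f$, valid for every additive character of the field. From it we deduce a Furstenberg--S\'ark\"ozy theorem for rational functions, in the form of a Hasse principle: the values of $f$ form a set of recurrence if and only if an explicit condition holds over every completion. One consequence is a non-linear Bogolyubov theorem, with a necessary and sufficient condition, for functions such as $xy(x+y)/((x-y)(x+2y))$. We also settle the remaining case of twisted recurrence for indefinite quadratic forms: it fails for $x^2-2y^2$ and for every other anisotropic indefinite binary form.
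\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background.}
For $B\subset\bZ^d$ we denote by
\[
d^*(B)=\lim_{N\to\infty}\ \max_{x\in\bZ^d}\ N^{-d}\,|B\cap(x+[0,N)^d)|
\]
its upper Banach density, and we call $B$ \textit{dense} if $d^*(B)>0$. Furstenberg \cite{Fur} and S\'ark\"ozy \cite{Sa} proved that the difference set of a dense set of integers contains a non-zero square. Kamae and Mend\`es France \cite{KM} showed that the squares can be replaced by the values of a non-zero integer polynomial exactly when that polynomial has a root modulo every integer. Recurrence along a polynomial is therefore decided locally. The analytic fact behind this is Weyl's equidistribution theorem.

In a twisted recurrence problem one fixes a function $F$ on $\bZ^d$ and asks which values it must take on $B-B$. Magyar \cite{Magyar} proved that for $F=\|\cdot\|^2$ and $d\geq5$ one obtains all large multiples of some integer. Non-linearity is essential here. For $F=x+y$ and $B=A\times A$, Bogolyubov's theorem \cite{Bog} produces a Bohr set, but in general there is no non-trivial subgroup.

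\subsection{Earlier work on twisted patterns.}
Bj\"orklund and Fish \cite{BFChar}, and then Bj\"orklund and Bulinski \cite{BB}, treated functions with a large group of linear symmetries by means of the work of Benoist and Quint. The following is a special case.

\begin{thm}[\cite{BB}]\label{thm:BB}
Let $Q$ be a non-degenerate indefinite integral quadratic form in $d\geq3$ variables. For every dense $B\subset\bZ^d$ there is $k\geq1$ with $Q(k\bZ^d)\subset Q(B-B)$.
\end{thm}

Bulinski and Fish \cite{BF} found a route through Weyl's theorem alone. They move along a level set by \textit{polynomial walks}, which need not be linear maps. In this way they showed that $x-P(y)$ takes all values in some $k\bZ$ on the difference set of a dense subset of $\bZ^2$, whenever $P\in\bZ[y]$ has $\deg P\geq2$ and $P(0)=0$. In \cite{BFQ} they made $k$ depend only on the density.

The hyperbolas $xy=n$, $n\neq0$, carry no polynomial walk, and Fish \cite{Fish} asked whether the same conclusion holds for $xy$. Goswami and Liu \cite{GL} recently proved that it does. They use the classification of the measures on $\widehat{\bQ}^2$ that are invariant under all the maps $(x,y)\mapsto(tx,y/t)$, which they credit to Bj\"orklund and Fish and rederive from a rigidity theorem of Einsiedler and Lindenstrauss \cite{EL}. Recurrence along algebraic curves over a single local field was studied by Bardestani and Mallahi-Karai \cite{BMK}.

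The parabola and the hyperbola are projective lines with one and two points removed. Once three points are removed, every morphism to the curve from an affine space, or from a connected linear algebraic group, is constant. There is then no polynomial to difference and no group to average over. The main purpose of this paper is to prove recurrence along such curves.

\subsection{A Bogolyubov theorem without symmetry.}
We start with an application. A rational function is evaluated only where its denominator does not vanish.

\begin{thm}\label{thm:bog}
Let $F,G\in\bZ[x,y]$ be coprime binary forms with $\deg F=\deg G+1$, where $F$ is a product of rational linear forms. Put $\Phi=F/G$. The following are equivalent.
\begin{enumerate}
\item For every $\delta>0$ there is $k\geq1$ such that $k\bZ\subset\Phi(B-B)$ for all $B\subset\bZ^2$ with $d^*(B)\geq\delta$.
\item Either $F$ has a repeated linear factor, or $G$ has a non-trivial zero over $\bR$ and over every $\bQ_p$.
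\end{enumerate}
\end{thm}

\begin{eg}
Statement (1) is true for the first of the functions
\[
\frac{xy(x+y)}{(x-y)(x+2y)},\qquad \frac{xy(x+y)}{x^2+xy+y^2}
\]
and false for the second. In both cases the non-zero level curves have three points at infinity.
\end{eg}

\subsection{Rational walks.}
Let $K$ be a number field, with completions $K_w$.

\begin{mydef}
A \textit{rational walk} in $K^d$ is a non-constant tuple $f=(f_1,\dots,f_d)\in K(t)^d$ all of whose poles lie in $\bP^1(K)$. A point $a\in\bP^1(K_w)$ is a \textit{centre} of $f$ if no $K_w$-linear combination of $f_1,\dots,f_d$ takes a finite non-zero value at $a$. The walk is \textit{locally centred} if it has a centre over every completion of $K$.
\end{mydef}

Suppose that $f=\sum_i c_iz^i$ in a local parameter $z$ at $a$. Then $a$ is a centre exactly when $c_0$ lies in the span of the $c_i$ with $i<0$. So a centre is either a zero of $f$, or a pole at which the asymptotic flat of the curve passes through the origin. The hyperplane-fleeing polynomial sequences of \cite{BF} have a centre at $\infty$, and so does $(t,1/t)$. The walk $(t+1,1/t+2)$ has no centre.

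Here is the general twisted recurrence theorem. The maps in it need not be linear, and they are not required to preserve anything.

\begin{thm}\label{thm:twisted}
Let $\mathcal V$ be the vector space of polynomial maps $\bQ^e\to\bQ^d$ of degree at most $D$ that send $0$ to $0$, and let $s$ be a locally centred rational walk in $\mathcal V$. For all $\delta>0$ and $m\geq1$ there is $k\geq1$ with the following property. If $B\subset\bZ^d$ has $d^*(B)\geq\delta$ and $v_1,\dots,v_m\in k\bZ^e$, then there are $b\in B$ and $t_1,\dots,t_m\in\bQ$, with each $s(t_i)$ defined and non-zero, such that
\[
b+s(t_1)v_1,\ \dots,\ b+s(t_m)v_m\in B.
\]
\end{thm}

\begin{eg}
The walk $s(t)(x,y)=(tx,y/t)$ gives the theorem of Goswami and Liu, with a proof that uses no measure rigidity. The walk $s(t)v=\big(\frac{v}{t+1},\dots,\frac{v}{t+d}\big)$ has $d$ poles. It shows that for every non-zero $v\in k\bZ$, the set $B-B$ contains a vector whose coordinates have reciprocals in arithmetic progression with difference $1/v$.
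\end{eg}

\subsection{The remaining quadratic forms.}
Theorem \ref{thm:BB} and \cite{GL} cover all non-degenerate indefinite quadratic forms except the anisotropic binary ones, such as $x^2-2y^2$. These have infinite groups of integral automorphisms. Their level curves are bounded over $\bQ_p$ for inert $p$, but one might expect that obstruction to disappear when $k$ is allowed to depend on $B$. It does not.

\begin{thm}\label{thm:pell}
Let $Q$ be an indefinite integral binary quadratic form that is anisotropic over $\bQ$. There is a Bohr set $B\subset\bZ^2$ containing $0$ such that $Q(B-B)$ does not contain $Q(k\bZ^2)$ for any $k\geq1$.
\end{thm}

Thus a non-degenerate indefinite form satisfies the conclusion of Theorem \ref{thm:BB} if and only if it is not an anisotropic binary form.

\subsection{Ergodic formulation.}
Theorems \ref{thm:bog} and \ref{thm:twisted} follow from our main result, in which $K^d$ is regarded as a discrete group.

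\begin{thm}[Hasse principle for recurrence]\label{thm:main}
For a rational walk $f$ in $K^d$ the following are equivalent.
\begin{enumerate}
\item The walk $f$ is locally centred.
\item For every probability preserving action $T:K^d\curvearrowright(X,\mu)$, every measurable $B\subset X$ and every $\epsilon>0$, there are infinitely many $t\in K$ with
\[
\mu(B\cap T^{f(t)}B)>\mu(B)^2-\epsilon .
\]
\item Every finite colouring of $K^d$ has two distinct points of the same colour whose difference is $f(t)$ for some $t\in K$.
\end{enumerate}
\end{thm}

Since $K$ may be enlarged to contain the poles, we obtain a statement about all rational curves defined over $\overline{\bQ}$.

\begin{corol}\label{cor:C}
Let $f\in\overline{\bQ}(t)^d$ be non-constant. The graph on $\bC^d$ that joins distinct points differing by a value of $f$ has infinite chromatic number if and only if $f$ has a centre in $\bP^1(\bC)$.
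\end{corol}

The engine is a Weyl theorem for rational functions. Let $Q_H$ be the box of size $H$ in the ring of integers of $K$, with respect to a fixed basis.

\begin{thm}\label{thm:weylintro}
Let $f$ be a rational walk in $K^d$ and let $\chi$ be any character of $K^d$. The averages of $\chi(f(x_1/x_2))$ over $x_1,x_2\in Q_H$ converge as $H\to\infty$. The limit is an explicit product of local integrals if $\chi$ is tame for $f$, in the sense of Section \ref{sec:averages}, and it is zero otherwise. Consequently, for every unitary representation $U$ of $K^d$, the averages of $U^{f(x_1/x_2)}$ converge strongly.
\end{thm}

A character of $\bQ$ is specified by a real number and one $p$-adic number for every prime $p$. So these averages are sums of Kloosterman fractions whose numerators are chosen freely at each prime. Roughly speaking, tameness says that the numerators vanish at most primes. The dichotomy resembles the one between pretentious and aperiodic multiplicative functions, which underlies the recurrence theorems of Frantzikinakis and Host \cite{FH} and of Frantzikinakis, Klurman and Moreira \cite{FKM}.

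The proof is elementary. Each pole contributes a polynomial phase along the lines on which a certain linear form in $(x_1,x_2)$ is constant. The Cauchy--Schwarz inequality therefore removes all poles but one, at the price of a Gowers-type norm. For multiplicative functions such a norm is handled in \cite{FH} by the inverse theorem for the Gowers norms, followed by the Daboussi--K\'atai argument \cite{Katai}. We work in the opposite order. We first use the Tur\'an--Kubilius inequality, as in \cite{Katai}, to split off a small prime from the remaining linear form, and we then take differences only in steps divisible by the cofactor. No inverse theorem is needed.

\begin{remark}
We do not know whether Theorem \ref{thm:main} holds when some poles lie outside $K$, and we prove no bound for $k$ in Theorem \ref{thm:twisted}.
\end{remark}

\section{Cancellation at a single pole}

Let $K$ have degree $n$, ring of integers $\cO$ and different $\fd$. For $z\in K_\infty=K\otimes\bR$, let $|z|$ be the largest absolute value of its archimedean components. Fix a $\bZ$-basis $\omega_1,\dots,\omega_n$ of $\cO$ and put
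\[
R_H=\Big\{\sum x_i\omega_i: x_i\in[-H,H]\Big\}\subset K_\infty,\qquad Q_H=R_H\cap\cO .
\]
We use standard facts about adeles and primes of number fields, for which see \cite{Lang}. Let $\bA$ be the adele ring of $K$, let $\widehat\cO=\prod_\fp\cO_\fp$, and let $\psi=\prod_w\psi_w$ be the standard character of $\bA/K$. Each $\psi_\fp$ is trivial on $\cO_\fp$, and the annihilator of $\cO$ in $\bA$ is $K+(\{0\}\times\fd^{-1}\widehat\cO)$. Every character of $K$ is of the form $x\mapsto\psi(\xi x)$. We call $\xi\in\bA$ a \textit{lift} of the character. It is unique modulo $K$.

We write $\Delta_h\phi(x)=\phi(x+h)\overline{\phi(x)}$. A \textit{phase of degree less than $l$} is a unimodular function that becomes $1$ after any $l$ such differences. The symbol $\bE$ denotes an average.

\begin{mydef}
A set of prime ideals is \textit{thin} if the sum of $1/N\fp$ over the set is finite. A character of $K$ is \textit{$l$-tame} if it has a lift $\xi$ for which $\{\fp:\xi_\fp\notin\fp^l\cO_\fp\}$ is thin.
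\end{mydef}

For $c\in K^*$, the character $\chi$ is $l$-tame if and only if $x\mapsto\chi(cx)$ is $l$-tame.

We need Weyl's inequality in the following form \cite[Lemma 4.4]{GT}. Let $g$ be a real polynomial of degree at most $l$, and let $\alpha$ be its coefficient of degree $l$. If $|\bE_{1\leq j\leq N}e^{2\pi ig(j)}|\geq\eta$, then $\|q\alpha\|_{\bR/\bZ}\leq CN^{-l}$ for some integer $1\leq q\leq C$, where $C=C(\eta,l)$.

\begin{lemma}\label{lem:weyl}
Let $\chi$ be a character of $K$ that is not $l$-tame. For non-zero $m\in\cO$ put
\[
M_H(m)=\sup_{D,\theta}\ H^{-n}\Big|\sum_{b\in\cO\cap D}\chi(b^l/m^l)\,\theta(b)\Big|,
\]
where $D$ ranges over the convex subsets of $R_H$ and $\theta$ over the phases on $\cO$ of degree less than $l$. Then for every fixed $C$ we have $H^{-n}\sum_{0<|m|\leq CH}M_H(m)\to0$ as $H\to\infty$.
\end{lemma}

\begin{proof}
Suppose not. Then there is $\eta>0$ such that, for arbitrarily large $H$, at least $\eta H^n$ elements $m$ with $0<|m|\leq CH$ satisfy $M_H(m)>\eta$. Consider one of them. The implied constants below do not depend on $m$ or $H$.

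Fix a non-zero $\beta\in\cO$. Only $O(H^{n-1})$ cosets of $\bZ\beta$ meet $R_H$, and each meets $D$ in a progression of length $O(H)$. So on one of these progressions the sum has size $\gg H$. There the summand has the form $e^{2\pi ig(j)}$ with $\deg g\leq l$, and the coefficient $\alpha$ of degree $l$ satisfies $e^{2\pi i\alpha}=\chi(\beta^l/m^l)$. By Weyl's inequality, $|\chi(q_0\beta^l/m^l)-1|\ll H^{-l}$ for a positive integer $q_0$ independent of $m$ and $H$.

Finitely many $l$-th powers $\beta^l$ span $K$ over $\bQ$. Hence there is a fixed positive integer $q$ such that $|\chi(q\omega_i/m^l)-1|\ll H^{-l}$ for all $i$. This means that there is $\zeta\in K_\infty$ with $|\zeta|\ll H^{-l}$ and $\chi(qx/m^l)=\prod_{w\mid\infty}\psi_w(\zeta_wx)$ for all $x\in\cO$. So the character $x\mapsto\chi(qx/m^l)$ of $K$ has a lift $(\zeta,z)$ with $z\in\fd^{-1}\widehat\cO$. Therefore $x\mapsto\chi(qx)$ has the lift $(m^l\zeta,m^lz)$.

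This lift lies in a fixed compact subset of $\bA$, and there are only finitely many such lifts because $K$ is discrete. So a single lift $\xi$ has its finite part in $m^l\fd^{-1}\widehat\cO$ for a set of $m$ of positive upper density. No such $m$ is divisible by a prime in
\[
\mathcal T=\{\fp\nmid\fd:\xi_\fp\notin\fp^l\cO_\fp\}.
\]
By the Chinese remainder theorem, the elements of $\cO$ with no prime factor in $\mathcal T$ have upper density at most $\prod_{\fp\in\mathcal T}(1-1/N\fp)$. So $\mathcal T$ is thin and $\chi$ is $l$-tame, a contradiction.
\end{proof}

The next proposition is the key estimate. The function $\Theta_H$ will collect the contributions of all the other poles.

\begin{prop}\label{prop:key}
Let $\chi_1,\dots,\chi_l$ be characters of $K$, where $\chi_l$ is not $l$-tame. Let $e_i=(\alpha_i,\beta_i)\in\cO^2$, $1\leq i\leq r$, be vectors with $\alpha_i\neq0$. For each $H$, let $\Theta_H$ be a unimodular function on $\cO^2$ such that
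\[
\Delta_{h_1e_1}\cdots\Delta_{h_re_r}\Theta_H=1\qquad\text{for all }h_1,\dots,h_r\in\cO .
\]
Then
\[
\lim_{H\to\infty}H^{-2n}\sum_{m,b\in Q_H,\ m\neq0}\Theta_H(m,b)\prod_{j=1}^l\chi_j(b^j/m^j)=0 .
\]
\end{prop}

\begin{proof}
Let $\Psi(m,b)$ be the summand, extended by zero to all of $\cO^2$.

\textbf{Claim.} Fix $c>0$. Let $P$ be a positive integer, and let $\Lambda$ be a set of elements of $\cO$ all of whose conjugates have absolute value in $[cP,P]$. Then
\begin{equation}\label{eq:claim}
\limsup_{H\to\infty}H^{-2n}\Big|\sum_{\lambda\in\Lambda}\sum_{m',b\in\cO}\Psi(\lambda m',b)\Big|\ll P^{-1/2^r},
\end{equation}
with a constant independent of $P$ and $\Lambda$.

Only those $m'$ with $0<|m'|\ll H/P$ contribute, and there are $O((H/P)^n)$ of them. For each one, put
\[
\phi_{m'}(\lambda,b)=1_\Lambda(\lambda)\Psi(\lambda m',b),\qquad e_i'=(\alpha_i,m'\beta_i),\qquad V=P^nH^n .
\]
It suffices to bound the average over these $m'$ of $|V^{-1}\sum\phi_{m'}|$.

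Let $\phi$ be any function on $\cO^2$ that is bounded by $1$ and supported in $\{|\lambda|\leq P\}\times Q_H$. We have $\sum_x\phi(x)=\sum_x\bE_{1\leq h\leq P}\,\phi(x+he_i')$. Since $|hm'\beta_i|\ll H$, the outer sum on the right has $O(V)$ non-zero terms. By Cauchy--Schwarz,
\[
\Big|V^{-1}\sum\phi\Big|^2\ll\bE_{1\leq h,h'\leq P}\Big|V^{-1}\sum\Delta_{(h-h')e_i'}\phi\Big| .
\]
The differenced functions satisfy the same hypotheses as $\phi$. Applying this for $i=1,\dots,r$ in turn, with H\"older's inequality, gives
\begin{equation}\label{eq:cs}
\Big|V^{-1}\sum\phi_{m'}\Big|^{2^r}\ll\bE_{h_1,\dots,h_r}\,V^{-1}\sum_{|\lambda|\leq P}\Big|\sum_b\Delta_{h_1e_1'}\cdots\Delta_{h_re_r'}\phi_{m'}(\lambda,b)\Big| ,
\end{equation}
where the $h_i$ are independent and each is the difference of two uniform elements of $\{1,\dots,P\}$.

Translating $(\lambda,b)$ by $he_i'$ translates $(\lambda m',b)$ by $hm'e_i$. So $\Theta_H$ cancels from the right-hand side of \eqref{eq:cs}. For $I\subset\{1,\dots,r\}$ put $\lambda_I=\lambda+\sum_{i\in I}h_i\alpha_i$. The sum over $b$ vanishes unless $\lambda_I\in\Lambda$ and $\lambda_Im'\in Q_H$ for every $I$. In that case it equals
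\[
\sum_{b\in\cO\cap D}\chi_l\big(\rho\,b^l/m'^{\,l}\big)\theta(b),\qquad\rho=\sum_I(-1)^{r-|I|}\lambda_I^{-l},
\]
where $\theta$ is a phase of degree less than $l$, and $D\subset R_H$ is an intersection of translates of $R_H$.

Some $h_i$ vanishes with probability at most $r/P$, so these tuples contribute $O(1/P)$ to \eqref{eq:cs}. For the other tuples, $\rho$ is a non-zero rational function of $\lambda$. Indeed, it arises from $\lambda^{-l}$ by taking additive differences with non-zero steps, and a periodic rational function that vanishes at infinity is zero. Thus $\rho$ has at most $l2^r$ zeros, and these values of $\lambda$ contribute $O(P^{-n})$.

There remain finitely many choices of $(h_1,\dots,h_r,\lambda)$, independent of $m'$ and $H$. For each of them $\rho\in K^*$, so $x\mapsto\chi_l(\rho x)$ is not $l$-tame. By Lemma \ref{lem:weyl}, the average over $m'$ of its contribution tends to zero as $H\to\infty$ with $P$ fixed. So the average of \eqref{eq:cs} over $m'$ has upper limit $O(1/P)$. H\"older's inequality now gives the claim.

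By Dirichlet's unit theorem there is $c>0$ such that every principal prime ideal has a generator $\pi$ all of whose conjugates have absolute value at least $2c|\pi|$. Let $\mathcal P$ be a finite set of such generators of distinct ideals, and put
\[
\mathcal E=\sum_{\pi\in\mathcal P}\frac1{N(\pi\cO)},\qquad\nu(m)=\#\{\pi\in\mathcal P:\pi\mid m\}.
\]
The Chinese remainder theorem gives $\lim_H\bE_{m\in Q_H}(\nu(m)-\mathcal E)^2\leq\mathcal E$. We write $1=\nu/\mathcal E+(\mathcal E-\nu)/\mathcal E$ and apply Cauchy--Schwarz to the second term. This yields
\[
\limsup_{H\to\infty}H^{-2n}\Big|\sum\Psi\Big|\ll\mathcal E^{-1/2}+\mathcal E^{-1}\limsup_{H\to\infty}H^{-2n}\Big|\sum_{\pi\in\mathcal P}\sum_{m',b}\Psi(\pi m',b)\Big| .
\]
Split $\mathcal P$ into the sets $\{P/2<|\pi|\leq P\}$ with $P=1,2,4,\dots$. By \eqref{eq:claim}, the last upper limit is bounded independently of $\mathcal P$. The principal prime ideals do not form a thin set, so $\mathcal E$ can be taken arbitrarily large.
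\end{proof}

\section{Ergodic averages along rational walks}\label{sec:averages}

Let $f$ be a rational walk in $K^d$. We view it as a function of $x=(x_1,x_2)$, homogeneous of degree zero, by writing $f(x)=f(x_1/x_2)$. For each pole $a$, choose independent linear forms $L_a,M_a$ with coefficients in $\cO$ such that $L_a$ vanishes on the line $a$. Expanding in partial fractions, we have
\begin{equation}\label{eq:pf}
f=c+\sum_a\sum_{l=1}^{l_a}u_{a,l}\,(M_a/L_a)^l,\qquad c,\,u_{a,l}\in K^d .
\end{equation}
For a character $\chi$ of $K^d$, put $\chi_{a,l}(z)=\chi(zu_{a,l})$. We say that $\chi$ is \textit{tame for $f$} if $\chi_{a,l}$ is $l$-tame for all $a$ and $l$. In that case we choose lifts $\xi_{a,l}$ witnessing this, and we set
\[
g_w=\sum_{a,l}\xi_{a,l,w}\,(M_a/L_a)^l .
\]

We shall need weights that prescribe the position of $x$ at finitely many places. Give $\Omega=K_\infty^2\times\widehat\cO^2$ a product Haar measure in which each factor $\cO_\fp^2$ has mass one. A \textit{test function} is a bounded, compactly supported Borel function on $\Omega$ that is continuous almost everywhere and depends on finitely many places. For $x\in\cO^2$ put $x^{(H)}=(x/H,x)\in\Omega$. Counting lattice points in residue classes shows that, for a constant $c_K>0$,
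\begin{equation}\label{eq:riemann}
c_KH^{-2n}\sum_{x\in\cO^2}W(x^{(H)})\longrightarrow\int_\Omega W
\end{equation}
for every test function $W$. Define
\[
S_H(\chi,W)=c_KH^{-2n}\sum_{x\in\cO^2}W(x^{(H)})\,\chi(f(x)).
\]
We omit the $x$ for which $f(x)$ is undefined. They lie on finitely many lines, and each line contributes $O(H^n)$ terms. Throughout, $\Sigma$ denotes a finite set of places containing the archimedean ones.

Tame terms can be replaced by test functions, by the following lemma.

\begin{lemma}\label{lem:trunc}
Let $L,M$ be independent linear forms over $\cO$. Let $\xi\in\bA$ be such that $\mathcal T=\{\fp:\xi_\fp\notin\fp^l\cO_\fp\}$ is thin, and put $\gamma_w(x)=\psi_w(\xi_w(M/L)^l(x))$. Let $\epsilon_\fp=N\fp^{-1}$ for $\fp\in\mathcal T$ and $\epsilon_\fp=N\fp^{-2}$ otherwise, so that $\sum\epsilon_\fp<\infty$.
\begin{enumerate}
\item For all but finitely many $\fp$, we have $\gamma_\fp=1$ outside a subset of $\cO_\fp^2$ of measure $\epsilon_\fp$.
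\item Suppose that $\xi$ is integral outside $\Sigma$, and fix $C$. The number of $x\in Q_{CH}^2$ with $L(x)\neq0$ and $\prod_{\fp\notin\Sigma}\gamma_\fp(x)\neq1$ is $O(H^{2n}\sum_{\fp\notin\Sigma}\epsilon_\fp)$, uniformly in $\Sigma$ and $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\xi_\fp$ is integral. Then $\gamma_\fp(x)=1$ unless $\fp^2\mid L(x)$, or $\fp\in\mathcal T$ and $\fp\mid L(x)$. This gives (1).

Distinct elements of an ideal $\mathfrak a$ are at distance at least $(N\mathfrak a)^{1/n}$. Hence $\mathfrak a$ has $O(H^n/N\mathfrak a)$ non-zero elements of size $O(H)$, uniformly in $\mathfrak a$. Since $x$ is determined by $(L(x),M(x))$, statement (2) follows on summing over $\fp\notin\Sigma$.
\end{proof}

\begin{thm}\label{thm:weyl}
Let $W$ be a test function that depends only on the places in $\Sigma$.
\begin{enumerate}
\item If $\chi$ is not tame for $f$, then $S_H(\chi,W)\to0$.
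\item If $\chi$ is tame for $f$, put $I_\fp=\int_{\cO_\fp^2}\psi_\fp(g_\fp)$. Then $\sum_\fp|1-I_\fp|<\infty$, and
\[
\lim_{H\to\infty}S_H(\chi,W)=\chi(c)\Big(\int_\Omega W\prod_{w\in\Sigma}\psi_w(g_w)\Big)\prod_{\fp\notin\Sigma}I_\fp .
\]
\end{enumerate}
\end{thm}

\begin{proof}
We begin with (2). The series converges by Lemma \ref{lem:trunc}(1). We have $\chi(f(x))=\chi(c)\prod_w\psi_w(g_w(x))$. By Lemma \ref{lem:trunc}(2), restricting this product to $\Sigma'\supset\Sigma$ changes $S_H$ by an amount that tends to zero as $\Sigma'$ exhausts the places, uniformly in $H$. The $g_w$ are homogeneous of degree zero, so after this restriction \eqref{eq:riemann} applies to the test function $W\prod_{w\in\Sigma'}\psi_w(g_w)$. Letting $\Sigma'$ grow gives the formula.

For (1), choose a pole $a$ at which tameness fails, and let $l$ be the largest index for which $\chi_{a,l}$ is not $l$-tame. The terms of \eqref{eq:pf} at $a$ of order greater than $l$ are tame. As in the proof of (2), they can be absorbed into $W$ with an arbitrarily small error.

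Now change variables to $(m,b)=(L_a(x),M_a(x))$. This identifies $\cO^2$ with a subgroup of finite index in $\cO^2$. The weight, extended by zero, is a test function in the new variables, and it is supported in $R_C^2\times\widehat\cO^2$ for some $C$. On that set we approximate it in $L^1$ by a linear combination of characters of $\Omega$. By \eqref{eq:riemann}, this again costs an arbitrarily small error. So it suffices to show that
\[
H^{-2n}\sum_{m,b\in Q_{CH},\ m\neq0}\ \theta_H(m,b)\prod_{a'\neq a}\Theta_{a'}(m,b)\prod_{j=1}^l\chi_{a,j}(b^j/m^j)\longrightarrow0 .
\]
Here $\theta_H$ is a character of $\cO^2$, and $\Theta_{a'}=\prod_j\chi_{a',j}((M_{a'}/L_{a'})^j)$ is written in the new variables and set equal to $1$ where $L_{a'}=0$.

In the new variables, let $e_{a'}\in\cO^2$ be a non-zero vector on the line $L_{a'}=0$. Its first coordinate is non-zero because $a'\neq a$. Along each line parallel to $e_{a'}$, the form $L_{a'}$ is constant and $M_{a'}$ is affine. Hence $\Theta_{a'}$ is removed by any $l_{a'}+1$ differences in the direction $e_{a'}$. The character $\theta_H$ is removed by two differences in the direction $(1,0)$. Differences commute, so Proposition \ref{prop:key} applies to $\Theta_H=\theta_H\prod_{a'\neq a}\Theta_{a'}$.
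\end{proof}

Theorem \ref{thm:weylintro} is the case in which $W$ is the normalized indicator function of $R_1^2\times\widehat\cO^2$. Its last assertion follows from the spectral theorem and dominated convergence.

\section{Proof of the main recurrence result}

We first show that a place without a centre is a genuine obstruction.

\begin{lemma}\label{lem:colour}
Let $\mathbb F$ be a local field of characteristic zero, and suppose that $f\in\mathbb F(t)^d$ has no centre in $\bP^1(\mathbb F)$. Then $\mathbb F^d$ has a finite colouring in which no two points of the same colour differ by a value of $f$ on $\bP^1(\mathbb F)$.
\end{lemma}

\begin{proof}
Fix a continuous character $\theta$ of $\mathbb F$ with $\kappa=|\theta(1)-1|>0$. For each $a\in\bP^1(\mathbb F)$ there is a linear form $\ell_a$ such that $\ell_a\circ f$ is regular at $a$, with value $1$ there. So $|\theta(\ell_a(f(t)))-1|>\kappa/2$ for $t$ near $a$. By compactness there are characters $\chi_1,\dots,\chi_N$ of $\mathbb F^d$ with $\max_i|\chi_i(f(t))-1|>\kappa/2$ at every point $t$ that is not a pole. Cut the circle into arcs of diameter less than $\kappa/2$, and colour $x$ by the arcs containing $\chi_1(x),\dots,\chi_N(x)$.
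\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:colour} shows that (3) implies (1). To see that (2) implies (3), apply Furstenberg's correspondence principle to a colour class of positive upper density along a F\o lner sequence of $K^d$, and note that $f$ has only finitely many zeros.

Assume (1), and choose a centre $a_w\in\bP^1(K_w)$ for each place $w$. We may replace $K^d$ by the span of the values of $f$. A linear form vanishing on all the vectors $u_{a,l}$ in \eqref{eq:pf} is constant along $f$, and this constant is zero because a centre exists. Hence the $u_{a,l}$ span $K^d$.

\textbf{Step 1: a common lift.} Let $\chi$ be tame for $f$. We claim that there is $\xi\in\bA^d$ with $\chi(u)=\psi(\xi\cdot u)$ for all $u\in K^d$ and $\xi\cdot u_{a,l}=\xi_{a,l}$ for all $a,l$.

Choose a basis of $K^d$ among the $u_{a,l}$, and define $\xi$ by imposing these equations on the basis. Then $\xi$ represents $\chi$. For any $a$ and $l$, both $\xi\cdot u_{a,l}$ and $\xi_{a,l}$ are lifts of $\chi_{a,l}$, and both have $\fp$-component in $\fp\cO_\fp$ for all $\fp$ outside a thin set. Their difference is an element of $K$ divisible by infinitely many primes, so it is zero. This proves the claim.

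It follows that $\xi_w\cdot f=\xi_w\cdot c+g_w$. Moreover $\chi(c)=\prod_w\psi_w(\xi_w\cdot c)$, with almost all factors equal to $1$.

\textbf{Step 2: local weights.} For each $w$, choose a basis $e,e'$ of $K_w^2$ with $e$ on the line $a_w$, and with $e,e'\in\cO_w^2$ if $w$ is finite. Choose non-zero $\lambda_j\in K_w$ with $|\lambda_j|_w\leq1$ and $\lambda_j\to0$. Let $W_{w,j}$ be the probability density of the random vector
\[
y\,(e+\lambda_jze'),
\]
where $y$ and $z$ are independent and uniformly distributed on $\{\frac12\leq|y|_w\leq1\}$ and $\{|z|_w\leq1\}$. Then $W_{\Sigma,j}=\prod_{w\in\Sigma}W_{w,j}$ is a non-negative test function with integral $1$. For tame $\chi$ we have
\[
\int W_{w,j}\,\psi_w(\xi_w\cdot f)=\bE_z\,\psi_w\big(\xi_w\cdot f(e+\lambda_jze')\big).
\]
If $\xi_w\cdot f$ is regular at $a_w$, then it vanishes there, since $a_w$ is a centre. In that case the integral tends to $1$ as $j\to\infty$. If $\xi_w\cdot f$ has a pole at $a_w$, the integral tends to $0$ by Lemma \ref{lem:local}.

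\textbf{Step 3: the limit.} Let $\mathcal G$ be the set of characters that are tame for $f$ and such that $\xi_w\cdot f$ is regular at $a_w$ for every $w$. It contains the trivial character. By Theorem \ref{thm:weyl} and Step 1, for tame $\chi$,
\[
\lim_{H\to\infty}S_H(\chi,W_{\Sigma,j})=\prod_{w\in\Sigma}\int W_{w,j}\,\psi_w(\xi_w\cdot f)\ \cdot\prod_{\fp\notin\Sigma}\psi_\fp(\xi_\fp\cdot c)I_\fp .
\]
The second product does not depend on $j$, and it tends to $1$ as $\Sigma$ runs through an increasing sequence exhausting the places. For $\chi$ that is not tame, the limit in $H$ is zero. Together with Step 2, this gives
\begin{equation}\label{eq:triple}
\lim_{\Sigma}\ \lim_{j\to\infty}\ \lim_{H\to\infty}S_H(\chi,W_{\Sigma,j})=1_{\mathcal G}(\chi)\qquad\text{for every character }\chi .
\end{equation}

Let $\sigma$ be the spectral measure of $1_B$, so that $\mu(B\cap T^uB)=\int\chi(u)\,d\sigma(\chi)$. Its mass at the trivial character is at least $\mu(B)^2$. Integrating \eqref{eq:triple} and using dominated convergence three times, we obtain
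\[
\lim_{\Sigma}\ \lim_{j\to\infty}\ \lim_{H\to\infty}c_KH^{-2n}\sum_xW_{\Sigma,j}(x^{(H)})\,\mu(B\cap T^{f(x)}B)=\sigma(\mathcal G)\geq\mu(B)^2 .
\]
As $H\to\infty$, the total weight tends to $1$, and the weight of any single value of $x_1/x_2$ tends to $0$. So infinitely many $t\in K$ satisfy the inequality in (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Necessity is Lemma \ref{lem:colour} with $\mathbb F=\bC$. Conversely, a centre is a zero or a pole of $f$, so it is an algebraic point. Choose a number field $K$ over which $f$, its poles and this centre are defined. The description of centres by Laurent coefficients is unaffected by extension of the field, so $f$ is a locally centred rational walk in $K^d$. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Proofs of Theorems \ref{thm:twisted} and \ref{thm:bog}}

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
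Let $S\subset\mathcal V$ be the set of non-zero values $s(t)$ with $t\in\bQ$, and put $\delta'=\delta/m$. We claim that there is a finite non-empty set $E\subset\mathcal V$ such that every $A\subset E$ with $|A|\geq\delta'|E|$ has two elements whose difference lies in $S$.

Otherwise, take a F\o lner sequence $E_N$ in $\mathcal V$, and subsets $A_N\subset E_N$ with $|A_N|\geq\delta'|E_N|$ and no difference in $S$. Consider the random set $A_N-x$, where $x$ is uniform in $E_N$. Any weak limit $\mu$ of its laws is a translation invariant probability measure on $\{0,1\}^{\mathcal V}$. The event $B_0$ that the random set contains $0$ has $\mu(B_0)\geq\delta'$, while $\mu(B_0\cap T^uB_0)=0$ for all $u\in S$. Since $s$ has finitely many zeros, this contradicts Theorem \ref{thm:main}.

Choose $k$ so that $k\phi$ has integer coefficients for all $\phi\in E$. The maps $\phi$ have no constant term, so $\phi(v)\in\bZ^d$ whenever $v\in k\bZ^e$. Let $B'\subset\bZ^d$ have $d^*(B')\geq\delta'$. Averaging over large cubes, we find $z\in\bZ^d$ with
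\[
\#\{\phi\in E:z+\phi(v)\in B'\}\geq\delta'|E| .
\]
Two of these maps $\phi$ differ by an element of $S$. Hence $B'-B'$ meets $Sv=\{\phi(v):\phi\in S\}$.

Finally, let $B_i$ be the set of $b\in B$ for which $b+Sv_i$ misses $B$. Then $B_i-B_i$ misses $Sv_i$, so $d^*(B_i)<\delta/m$. Upper Banach density is subadditive, so some $b\in B$ lies in none of $B_1,\dots,B_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bog}]
For $x\in\bQ^2$ put $f(x)=G(x)x/F(x)$. This is homogeneous of degree zero, and its poles are the zeros of $F$. So it is a rational walk in $\bQ^2$. Its non-zero values are exactly the rational points at which $\Phi=1$.

The linear combinations of the coordinates of $f$ are the functions $\ell G/F$, where $\ell$ is a linear form. At a given point $a$, a non-zero $\ell$ vanishes to order $0$ or $1$, and both orders occur. So $a$ is a centre if and only if $\operatorname{ord}_aF-\operatorname{ord}_aG\notin\{0,1\}$. As $F$ and $G$ are coprime, this says that $G(a)=0$ or $\operatorname{ord}_aF\geq2$. Thus (2) holds exactly when $f$ is locally centred.

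Suppose that (2) holds, and apply Theorem \ref{thm:twisted} with $e=1$ and $s(t)v=vf(t)$. For every non-zero $v\in k\bZ$, the set $B-B$ contains a non-zero vector $vf(t)$, and $\Phi(vf(t))=v$. To obtain the value $0$, take a rational line on which $F$ vanishes. By Poincar\'e recurrence it contains a non-zero element of $B-B$, and $G$ does not vanish at that element.

If (2) fails, then Lemma \ref{lem:colour} gives a colouring of $\bQ^2$, with $N$ colours say, in which no two points of the same colour have a difference $x$ with $\Phi(x)=1$. Given $k$, colour $z\in\bZ^2$ with the colour of $z/k$. One of the colour classes $B$ has $d^*(B)\geq1/N$, and $k\notin\Phi(B-B)$. So (1) fails for $\delta=1/N$.
\end{proof}

\section{Proof of Theorem \ref{thm:pell}}

Let $K$ be a real quadratic field, with conjugation $z\mapsto\bar z$, norm $N$ and ring of integers $\cO=\bZ+\bZ\omega$. Embed $K$ in $\bR^2$ by $z\mapsto(z,\bar z)$. The torus $\bT=\bR^2/\cO$ is an $\cO$-module. We write $\|y\|$ for the distance from $y\in\bT$ to $0$ in the supremum norm. As before, $|z|$ is the larger of the absolute values of the two conjugates of $z$.

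Fix a unit $u\geq2$ with $\bar u=u^{-1}$, and an inert prime $p$. Choose $\eta>0$ such that $\|y\|\geq3\eta$ for all non-zero $y\in p^{-1}\cO/\cO$. Call $v\in\cO$ \textit{prime} if it generates a prime ideal.

\begin{prop}\label{prop:three}
There are $y_1,y_2,y_3\in\bT$ and primes $v_1,v_2,\dots\in\cO$ such that
\[
\max_{1\leq i\leq3}\|v_m\alpha\,y_i\|\geq\eta\qquad\text{for all $m\geq1$ and all $\alpha\in\cO$ with }|N\alpha|=(m!)^2 .
\]
\end{prop}

The idea is to make the orbit of each $v_my_i$ under $u$ follow a fixed periodic orbit, apart from rare excursions. We arrange that at any time at most two of the three points are on an excursion.

\begin{proof}
We first record that for $z\in\cO$, $L\geq1$ and $j\in\bZ$,
\begin{equation}\label{eq:blip}
\Big\|\frac{zu^j}{u^L-1}\Big\|\leq2|z|\sum_{t\in L\bZ}u^{-|j-t|}.
\end{equation}
Both sides have period $L$ in $j$. For $0\leq j<L$, the two conjugates of $zu^j/(u^L-1)$ are at most $2|z|u^{j-L}$ and $2|z|u^{-j}$ in absolute value. This proves \eqref{eq:blip}.

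Let $p^a$ be the exact power of $p$ dividing $m!$, and put $\tau_m=p^{-a-1}\in\bT$. If $|N\alpha|=(m!)^2$, then $\alpha$ is exactly divisible by $p^a$, because $p$ is inert. So $\|\alpha\tau_m\|\geq3\eta$. Choose a finite set $A_m$ such that these $\alpha$ are exactly the elements of $A_mu^{\bZ}$. Put $C=8|\omega|$.

\textbf{The construction.} Start with $y_{i,0}=0$, $L_0=1$, $v_0=1$ and $A_0=\{1\}$. Suppose that the points $y_{i,m-1}\in K/\cO$, the integer $L_{m-1}$ and the element $v_{m-1}$ have been defined. Choose a positive integer $q$ that annihilates $\tau_m$ and the three points $y_{i,m-1}$. Choose a positive multiple $M_m$ of $L_{m-1}$ with $u^{M_m}\equiv1\bmod q^2$, so large that
\begin{equation}\label{eq:large}
C|z|u^{-M_m/2}\leq\eta\qquad\text{for all }z\in A_m\cup v_{m-1}A_{m-1}.
\end{equation}
Put $L_m=(6q+1)M_m$.

Every class in $\cO/q\cO$ is a sum of at most $2q$ terms, each equal to $1$ or $\omega$. So we can choose disjoint sets $I_{1,m},I_{2,m},I_{3,m}\subset\{M_m,2M_m,\dots,6qM_m\}$ and digits $d_t\in\{1,\omega\}$ such that
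\[
\frac1q\sum_{t\in I_{i,m}}d_t=\tau_m-y_{i,m-1}\quad\text{in }\bT .
\]
Define
\[
w_{i,m}=\frac1{u^{L_m}-1}\sum_{t\in I_{i,m}}d_tu^{-t},\qquad y_{i,m}=y_{i,m-1}+w_{i,m}.
\]
The element $z_0=(u^{L_m}-1)/q$ is divisible by $q$, so $1+z_0$ is coprime to $u^{L_m}-1=qz_0$. Every ray class contains a prime ideal, so there is a prime $v_m\equiv1+z_0\bmod(u^{L_m}-1)$.

Since $v_m\equiv1\bmod q$, we have $v_my_{i,m-1}=y_{i,m-1}$. Since $u^{-t}\equiv1\bmod q$ for $t\in I_{i,m}$, we have $v_mw_{i,m}=w_{i,m}+\tau_m-y_{i,m-1}$. Adding these identities gives $v_my_{i,m}=\tau_m+w_{i,m}$. Hence, for all $r\geq m$,
\begin{equation}\label{eq:level}
v_my_{i,r}=\tau_m+w_{i,m}+v_m\sum_{m<m'\leq r}w_{i,m'} .
\end{equation}

\textbf{The estimate.} Put $J_{i,m}=I_{i,m}+L_m\bZ$. This set lies in $M_m\bZ\setminus L_m\bZ$, and $L_m$ divides $M_{m+1}$. So the sets $J_{i,m}$ are pairwise disjoint, and $J_{i,m'}\subset M_{m+1}\bZ$ for all $m'>m$. By \eqref{eq:blip},
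\[
\|zu^jw_{i,m}\|\leq2|\omega||z|\sum_{t\in J_{i,m}}u^{-|j-t|}\qquad(z\in\cO,\ j\in\bZ).
\]
Moreover, if a set $J$ of integers is at distance at least $\rho$ from $j$, then $\sum_{t\in J}u^{-|j-t|}\leq4u^{-\rho}$.

Fix $m\geq1$, $\alpha\in A_m$ and $j\in\bZ$. At most one multiple of $M_m$ is closer than $M_m/2$ to $j$, and at most one multiple of $M_{m+1}$ is closer than $M_{m+1}/2$ to $j$. Each of these two integers rules out at most one index $i$. So there is $i\in\{1,2,3\}$ with
\[
\operatorname{dist}(j,J_{i,m})\geq\frac{M_m}2,\qquad\operatorname{dist}\Big(j,\bigcup_{m'>m}J_{i,m'}\Big)\geq\frac{M_{m+1}}2 .
\]
Multiply \eqref{eq:level} by $\alpha u^j$. The first term on the right has norm at least $3\eta$. By \eqref{eq:large} at steps $m$ and $m+1$, each of the other two terms has norm at most $\eta$. Thus $\|v_m\alpha u^jy_{i,r}\|\geq\eta$ for all $r\geq m$. Any limit point $(y_1,y_2,y_3)$ of the sequence $(y_{1,r},y_{2,r},y_{3,r})$ has the required property.
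\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pell}]
Write $Q=ax^2+bxy+cy^2$ and $D=b^2-4ac$. Then $a\neq0$, and $D$ is positive and not a square. Let $K=\bQ(\sqrt D)$. The map $\iota(x,y)=2ax+by+y\sqrt D$ embeds $\bZ^2$ in $\cO$ with finite index, and $4aQ=N\circ\iota$. With $y_1,y_2,y_3$ as in Proposition \ref{prop:three}, put
\[
B=\iota^{-1}\{z\in\cO:\|zy_i\|<\eta/2\text{ and }\|\bar zy_i\|<\eta/2\text{ for }i=1,2,3\}.
\]
This is a Bohr set containing $0$, so it is dense.

Suppose that $z\in\cO$ has $Nz=N(m!\,v_m)$. As $v_m$ is prime, it divides $z$ or $\bar z$. So one of these equals $v_m\alpha$ with $|N\alpha|=(m!)^2$, and Proposition \ref{prop:three} shows that $z\notin\iota(B-B)$. Hence $N(m!\,v_m)/4a\notin Q(B-B)$ for every $m$. On the other hand, given $k$, we have $m!\,\cO\subset\iota(k\bZ^2)$ for large $m$, and then $N(m!\,v_m)/4a\in Q(k\bZ^2)$.
\end{proof}

\appendix

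\section{A local oscillatory integral}

\begin{lemma}\label{lem:local}
Let $\mathbb F$ be a local field of characteristic zero, let $\theta$ be a non-trivial continuous character of $\mathbb F$, and let $g\in\mathbb F(z)$ have a pole at $0$. If $z$ is uniformly distributed in the unit ball of $\mathbb F$, then $\bE_z\,\theta(g(\lambda z))\to0$ as $\lambda\to0$ in $\mathbb F^*$.
\end{lemma}

\begin{proof}
Let $l$ be the order of the pole. Near $0$ we can write $g=c\,\phi^{-l}$, where $c\neq0$ and $\phi(z)=z+O(z^2)$ is analytic. Consider the maps $z\mapsto\phi(\lambda z)/\lambda$ on the unit ball. In the archimedean case they tend to the identity in $C^1$. In the non-archimedean case they are isometries of the ball onto itself once $\lambda$ is small. In both cases the law of $\phi(\lambda z)/\lambda$ tends to the law of $z$ in total variation. Therefore
\[
\bE_z\,\theta(g(\lambda z))=\bE_z\,\theta(c\lambda^{-l}z^{-l})+o(1).
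\]
The law of $z^{-l}$ is absolutely continuous and $c\lambda^{-l}\to\infty$, so the Riemann--Lebesgue lemma finishes the proof.
\end{proof}

\end{document}
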